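\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\G}{\mathfrak G}
\newcommand{\ka}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\ab}{\mathfrak a}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Proof}{\centerline{Proof:}\nopagebreak\smallskip}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{Commuting flows of quasilinear systems without Riemann invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify irreducible systems of hydrodynamic type
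$$
u_t=v(u)\,u_x
$$
which possess a nontrivial commuting flow
$$
u_\tau=w(u)\,u_x .
$$
Irreducibility means that $v$ and its Haantjes tensor have no common invariant subspace. No Hamiltonian structure is assumed. One commuting flow forces such a system to be linearly degenerate and to have a Lax pair: it is a reciprocal transform of an $n$-wave type flow associated with a simple Lie algebra and an automorphism of finite order.

Strictly hyperbolic systems of this kind correspond to the irreducible root systems of rank $r\ge3$. Explicit formulae for all of them are obtained. Multiple and complex characteristic velocities are treated as well.

A splitting theorem then gives all commuting flows of an arbitrary strictly hyperbolic Hamiltonian system near a generic point. An application to submanifolds with flat normal bundle is given in the Appendix.

\bigskip
Subj. Class.: Differential Geometry, Partial Differential Equations.
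\end{abstract}

\section{Quasilinear systems. Equations for the commuting flows}

All considerations are local, near a point $u_0$ of a manifold $M$ of dimension $n>1$. They are either real and smooth ($\F=\mathbb R$) or holomorphic ($\F=\mathbb C$). Let
\begin{equation}
u_t=v(u)\,u_x \label{sys}
\end{equation}
be a system whose matrix $v$ has pairwise distinct eigenvalues $\lambda^1,\dots,\lambda^N\in\F$, with eigendistributions $D_i$ of constant rank,
$$
TM=D_1\oplus\dots\oplus D_N .
$$
Each $D_i$ is assumed to be integrable. This is automatic for strictly hyperbolic systems ($\F=\mathbb R$, $N=n$) and for systems of conservation laws, see \cite{Sevennec}. We write $X_k$ for the $D_k$-component of a vector $X$. For $X\in D_i$, $Y\in D_j$ put
$$
c^k(X,Y)=[X,Y]_k \quad (k\ne i,j), \qquad c=\sum_{k\ne i,j}c^k .
$$
This is a tensor. The Haantjes tensor of $v$ equals $\sum_k(\lambda^k-\lambda^i)^2(\lambda^k-\lambda^j)^2c^k(X,Y)$, and a strictly hyperbolic system has $n$ Riemann invariants exactly when $c=0$.

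By a commuting flow we mean a system $u_\tau=w(u)u_x$ such that $u_{t\tau}=u_{\tau t}$ and $w$ acts on each $D_i$ as a scalar $\mu^i$. For $N=n$ the second condition follows from the first. The difference $u_{t\tau}-u_{\tau t}$ is quadratic in $u_x$. Equating its coefficients in an eigenframe to zero gives
\begin{equation}
(\lambda^j-\lambda^i)\,X\mu^i=(\mu^j-\mu^i)\,X\lambda^i, \qquad X\in D_j,\ \ i\ne j, \label{c1}
\end{equation}
\begin{equation}
\Delta_{ijk}\,c^k(D_i,D_j)=0,\qquad
\Delta_{ijk}=(\lambda^i-\lambda^k)(\mu^j-\mu^k)-(\lambda^j-\lambda^k)(\mu^i-\mu^k), \label{c2}
\end{equation}
compare with \cite{Sevennec}, \cite{Fer2}. The flows $\mu^i=a\lambda^i+b$ with constant $a,b$ are called trivial.

For $c=0$ these equations are the subject of the theory of semihamiltonian systems \cite{Tsarev}. Conversely, $n$ pointwise independent commuting flows of a strictly hyperbolic system force $c=0$, see \cite{BKM} and the generalization in \cite{AL}. Much less is known for $c\ne0$. It was observed in \cite{Fer2} that there are no nontrivial commuting flows for $n=3$, and that for larger $n$ they are ruled out if enough components of $c$ are nonzero. The equivalent problem of finding all fluxes with given eigenvectors was solved in \cite{JK} for $n=3$ and for $c=0$. On the other hand, commuting systems with $c\ne0$ do exist. They arise from homogeneous isoparametric submanifolds \cite{Fer1}, \cite{TT} and from the equations of associativity, see \cite{PV}. Our aim is to find all such systems under the following assumption.

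\medskip
{\bf Definition}. System (\ref{sys}) is {\it irreducible} at $u$ if there is no subspace $I=\bigoplus I_i$, $I_i\subset D_i$, other than $0$ and $T_uM$, such that $c(I,T_uM)\subset I$.
\medskip

This is an open condition. For a strictly hyperbolic system with eigenvectors $\xi_i$, $[\xi_i,\xi_j]=\sum c^k_{ij}\xi_k$, draw an arrow $i\to k$ whenever $c^k_{ij}\ne0$ for some $j$, with $i,j,k$ distinct. Irreducibility means that every index can be reached from every other one. In other words, each family of waves eventually excites all the others. A Riemann invariant corresponds to a vertex which no arrow enters.

If the system is irreducible, then for every $k$ some $c^k(D_i,D_j)$ is nonzero, so that (\ref{c2}) expresses $\mu^k$ linearly through $\mu^i,\mu^j$. Together with (\ref{c1}), this expresses all first derivatives of the $\mu$'s linearly through the $\mu$'s. Hence {\it a commuting flow is determined by its value at one point}. In particular, for a nontrivial flow the vectors $(1,\lambda^i,\mu^i)$ span $\F^3$ at every point.

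\section{Hierarchies associated with simple Lie algebras. The classification}

It is convenient to treat all independent variables on an equal footing. Let $T$ be a vector space of times. A {\it hierarchy} of rank $\dim T$ consists of integrable distributions $D_i$ with $TM=\bigoplus D_i$, and of functions $a_i:M\to T^*$ defined up to scalar factors. The covectors $a_i$ must be pairwise nonproportional, span $T^*$, and satisfy
\begin{equation}
Xa_i\in\langle a_i,a_j\rangle \quad\text{for } X\in D_j,\ i\ne j, \label{h1}
\end{equation}
\begin{equation}
a_k\in\langle a_i,a_j\rangle \quad\text{wherever } c^k(D_i,D_j)\ne0; \label{h2}
\end{equation}
angular brackets denote the linear span. A solution is a map $u:T\to M$ such that $(du)_i=p_i\otimes a_i$ for some vectors $p_i\in D_i$. Any $x\in T$ with all $a_i(x)\ne0$ can be taken as the space variable. The flow along $t\in T$ then has the velocities $a_i(t)/a_i(x)$, and (\ref{h1}), (\ref{h2}) are the conditions (\ref{c1}), (\ref{c2}) for these flows to commute. An irreducible system with a nontrivial commuting flow gives a hierarchy of rank $3$, with $a_i=(1,\lambda^i,\mu^i)$.

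A {\it conservation law} is a function $\varphi:M\to T^*$ such that $X\varphi\in\langle a_j\rangle$ for $X\in D_j$. The 1-form $\varphi(u)(dt)$ is then closed on solutions. Let $C:M\to GL(T)$ be a matrix whose rows are conservation laws, so that $XC\in T\otimes a_j$ for $X\in D_j$. The {\it reciprocal transformation} $d\tilde t=C(u)\,dt$ preserves the $D_i$ and replaces $a_i$ by $a_i\circ C^{-1}$. The new covectors again satisfy (\ref{h1}), (\ref{h2}).

Let us describe the basic examples. Take

\smallskip
{\it
1. a finite-dimensional simple Lie algebra $\g$ over $\F$;

2. an automorphism $\theta$ of $\g$ of finite order $m\ge1$, and a primitive $m$-th root of unity $\zeta\in\F$ (so that $m\le2$ in the real case);

3. an abelian subspace $\ab\subset\g$ of elements $h$ such that $\ad h$ is diagonalizable over $\F$ and $\theta h=\zeta h$.
}
\smallskip

\noindent
Let $\g=\g_0\oplus\bigoplus\g_\beta$ be the root decomposition with respect to $\ab$; we have $\theta\g_\beta=\g_{\beta/\zeta}$. Let $\F\alpha_1,\dots,\F\alpha_N$ be the distinct lines in $\ab^*$ which contain roots. The subalgebra $\ka$ fixed by $\theta$ splits as
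$$
\ka=\m\oplus\ka_1\oplus\dots\oplus\ka_N,\qquad \m=\ka\cap\g_0,\qquad
\ka_i=\ka\cap\bigoplus_{0\ne\beta\in\F\alpha_i}\g_\beta .
$$
Let $K\subset\operatorname{Aut}\g$ be the connected group with Lie algebra $\ka$, and let $K_0$ be the centralizer of $\ab$ in $K$. The subspaces $\ka_i$ define invariant distributions $D_i$ on $K/K_0$. They are integrable, since $\m+\ka_i$ is a subalgebra. With $T=\ab$ and the constant covectors $\alpha_i$ we obtain a hierarchy, which we call {\it standard}. Its equations can be written as
$$
\partial_a(\Ad_g b)=\partial_b(\Ad_g a),\qquad a,b\in\ab,\quad g\in K .
$$
They state that the connection $g^{-1}dg+z\,dt$ is flat for all values of the parameter $z$; here $dt$ is the tautological $\ab$-valued form. This is the Lax representation of the $n$-wave equations. For compact $K$ these are the flows of \cite{Fer1}, \cite{TT}. Over $\mathbb C$, the pairs $(\g,\theta)$ are the graded Lie algebras studied in \cite{Vinberg}.

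\begin{theorem}
For every irreducible hierarchy of rank at least $3$ there exist a triple $(\g,\theta,\ab)$ and a local diffeomorphism $M\to K/K_0$ which takes the $D_i$ to the distributions of the standard hierarchy. Under this identification
\begin{equation}
a_i=\alpha_i\circ C^{-1}\circ B_0, \label{main}
\end{equation}
where $C$ is an invertible matrix of conservation laws of the standard hierarchy, and $B_0:T\to\ab$ is a constant injective linear map.

Thus, an irreducible system (\ref{sys}) has a nontrivial commuting flow if and only if it is one of the flows of a reciprocal transform of a standard hierarchy with the same $D_i$ and with $\dim\ab\ge3$.
\end{theorem}

In the strictly hyperbolic case the answer is completely explicit. Let $\g$ be a split real simple Lie algebra of rank $r$, with the Killing form $(\ ,\ )$ and a split Cartan subalgebra $\h$. Let $\theta$ be an involution equal to $-1$ on $\h$, and let $\g=\ka\oplus\p$ be the sum of its $\pm1$-eigenspaces. For each positive root $\beta$ choose a root vector $e_\beta$ and put
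$$
k_\beta=e_\beta+\theta e_\beta,\qquad p_\beta=e_\beta-\theta e_\beta .
$$
The $k_\beta$ form a basis of $\ka$. Consider the functions $\varphi:K\to\h^*$ of the form
\begin{equation}
\varphi(g)(h)=(h_0,h)+(P,\Ad_gh),\qquad h_0\in\h,\quad P\in\p. \label{phi}
\end{equation}

\begin{theorem}
An irreducible strictly hyperbolic system has a nontrivial commuting flow if and only if, for some such pair $(\g,\theta)$ of rank $r\ge3$, it can be locally identified with a system on $K$ whose eigenvectors are the left-invariant fields $k_\beta$ and whose characteristic velocities are
\begin{equation}
\lambda^\beta=\frac{\det(\varphi_1,\beta,\varphi_3,\dots,\varphi_r)}{\det(\beta,\varphi_2,\varphi_3,\dots,\varphi_r)}. \label{speeds}
\end{equation}
Here $\varphi_1,\dots,\varphi_r$ are pointwise independent functions of the form (\ref{phi}). The space of commuting flows, the trivial ones included, then has dimension exactly $r$.
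\end{theorem}

Theorem 1 is proved in sect.~3--5, and Theorem 2 in sect.~6.

{\bf Remark 1}. Every system of Theorem 1 is linearly degenerate, since (\ref{main}) gives $Xa_i\in\langle a_i\rangle$ for $X\in D_i$. It has the Lax representation $g^{-1}dg+z\,C^{-1}B_0\,dt$.

{\bf Remark 2}. All irreducible root systems of rank $r\ge3$ occur in Theorem 2. Indeed, the graph of sect.~1 is symmetric and connected for the frame $k_\beta$, and the velocities (\ref{speeds}) are distinct for generic $\varphi_1,\dots,\varphi_r$. The number of equations is the number of positive roots:
$$
n=\tfrac12r(r+1),\ \ r^2,\ \ r(r-1)\quad(r\ge3),\qquad\text{or}\qquad n=24,\ 36,\ 63,\ 120 .
$$
For all other $n$, in particular for $n=4,5,7,8,11$, irreducible strictly hyperbolic systems have only trivial commuting flows. The simplest example is the pair $U_t=(U^2)_x$, $U_\tau=(U^3)_x$ on symmetric $4\times4$ matrices with a fixed generic spectrum.

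{\bf Remark 3}. Complex velocities give further examples, even with $N=n$. Let $\g=sl(3r,\mathbb C)$ and $\epsilon=e^{2\pi i/3}$. Let $\ab$ consist of the diagonal matrices with the entries $t_a,\epsilon t_a,\epsilon^2t_a$, $a=1,\dots,r$. Put $\theta x=-Qx^tQ^{-1}$, where $Q$ permutes each of these triples cyclically. Here $m=6$ and each line contains six roots, so that all $D_i$ are one-dimensional and $n=r(3r-1)/2$. For $r=4$ we obtain $n=22$, which is absent from the real list.

\section{The Lie algebra of resonant interactions}

In sect.~3--5 we consider an irreducible hierarchy of rank at least $3$. Put $V=T^*$ and $l_i=\F a_i(u_0)$. After shrinking $M$, the hierarchy is irreducible everywhere, and any three covectors $a_i$ which are independent at $u_0$ remain independent. By (\ref{h2}), at every point
\begin{equation}
c^k(D_i,D_j)=0\quad\text{unless $i,j,k$ are distinct and } l_k\subset l_i+l_j. \label{copl}
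\end{equation}
Below, $l$ denotes one of the lines $l_i$, and $\Pi$ denotes a two-dimensional subspace of $V$.

Fix any point $u$; the lines $l_i$ are still those taken at $u_0$. For each nonzero $\beta\in l_i$ let $E_\beta$ be a copy of $D_i(u)$, with elements $X^\beta$, $X\in D_i(u)$. One may think of $X^\beta$ as a wave with polarization $X$ and wave vector $\beta$. For all other $\beta\in V$ put $E_\beta=0$. Let
$$
E=\bigoplus_\beta E_\beta,\qquad W_l=\bigoplus_{\beta\notin l}E_\beta,\qquad W_\Pi=\bigoplus_{\beta\notin\Pi}E_\beta .
$$
For {\it nonparallel} degrees $\beta,\gamma$ we define the skew-symmetric bracket
$$
[X^\beta,Y^\gamma]=c^k(X,Y)^{\beta+\gamma}\quad\text{if }\beta+\gamma\in l_k,
$$
and set it equal to zero if $\beta+\gamma$ lies on none of the lines. Every component of $c$ occurs in such a bracket. The scalings $S_s:X^\beta\mapsto X^{s\beta}$, $s\in\F^*$, preserve the bracket.

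\begin{lemma}
The Jacobi identity holds for three elements with linearly independent degrees.
\end{lemma}

\Proof
Let the degrees be $\beta\in l_i$, $\gamma\in l_j$, $\delta\in l_q$. We may assume that $\beta+\gamma+\delta$ lies on a line $l_k$. This line is in none of the planes spanned by two of the degrees. For vector fields $X\in D_i$, $Y\in D_j$, $Z\in D_q$ we therefore have
$$
[[X,Y],Z]_k=\sum_{l_p\subset l_i+l_j}c^k([X,Y]_p,Z).
$$
By (\ref{copl}), only the line $l_p=(l_i+l_j)\cap(l_k+l_q)=\F(\beta+\gamma)$ can contribute. So the required identity is the $D_k$-component of the Jacobi identity for $X,Y,Z$.
\eop

\begin{lemma}
Let $0\ne\beta\in\Pi$.

(a) The space $E_\beta$ is spanned by the brackets $[E_\gamma,E_\delta]$ with $\gamma+\delta=\beta$ and $\gamma,\delta\notin\Pi$.

(b) If $x\in E_\beta$ and $[x,W_\Pi]=0$, then $x=0$.
\end{lemma}

\Proof
Irreducibility says that a graded subspace $J\subset E$, invariant under the scalings and under brackets with $E$, is $0$ or $E$. Note that $W_\Pi\ne0$, since $\dim V\ge3$.

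(a) Let $J$ be the sum of $W_\Pi$ and of all the indicated brackets. Take homogeneous $x\in J$, $z\in E$ such that the degree of $[x,z]$ lies in $\Pi$. If both degrees are outside $\Pi$, then $[x,z]\in J$ by definition. Otherwise both are in $\Pi$, and we may take $x=[y,y']$ with $y,y'\in W_\Pi$. The degrees of $y,y',z$ are independent, so that $[x,z]=[[y,z],y']+[y,[y',z]]\in J$. Hence $J=E$.

(b) Let $J$ be spanned by all such $x$. If $z\in W_\Pi$, then $[x,z]=0$. If the degree of $z$ lies in $\Pi$, then $[x,z]$ commutes with $W_\Pi$ by Lemma 1. Hence $J$ is invariant. Since $J\ne E$, we get $J=0$.
\eop

Call a pair of homogeneous elements {\it $l$-generic} if their degrees span a plane which does not contain $l$. Let $\dd_l$ be the span of the homogeneous operators $A:W_l\to W_l$ whose degree lies in $l$ (it may be zero) and which satisfy
$$
A[y,z]=[Ay,z]+[y,Az]\quad\text{for all $l$-generic pairs } y,z .
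$$
This is a graded Lie algebra. By Lemmas 1 and 2(b), the map $x\mapsto\ad x$ embeds $E_\beta$ in $\dd_l$ for $0\ne\beta\in l$.

\begin{lemma}
Let $l\subset\Pi$ and $A\in\dd_l$.

(a) If $A$ vanishes on $W_\Pi$, then $A=0$.

(b) If $x\in E_\beta$, $\beta\in\Pi\setminus l$, then $[A,\ad x]=\ad(Ax)$ on $W_\Pi$.
\end{lemma}

\Proof
For $\beta\in\Pi\setminus l$, the pairs in Lemma 2(a) are $l$-generic, since their plane meets $\Pi$ along $\F\beta$. This gives (a). The pairs $x,y$ with $y\in W_\Pi$ are $l$-generic as well, which gives (b).
\eop

\begin{lemma}
Let $E,E'$ be constructed at two points of $M$. A degree-preserving linear bijection $f:W_l\to W'_l$ which preserves the brackets of $l$-generic pairs extends uniquely to a degree-preserving isomorphism $E\to E'$.
\end{lemma}

\Proof
Uniqueness follows from Lemma 2(a). Conjugation by $f$ maps $\dd_l$ onto $\dd'_l$. Let the degrees of $y,z\in W_l$ span a plane $\Pi\supset l$. On $W'_\Pi$ we have $f\ad(y)f^{-1}=\ad(fy)$, and the same for $z$. By Lemma 1,
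\begin{equation}
f\ad([y,z])f^{-1}=\ad[fy,fz]\quad\text{on } W'_\Pi. \label{conj}
\end{equation}
If the degree of $[y,z]$ is not in $l$, the left-hand side is $\ad(f[y,z])$, so that $f[y,z]=[fy,fz]$ by Lemma 2(b). If this degree is $\beta\in l$, both sides belong to $\dd'_l$, and (\ref{conj}) holds on all of $W'_l$ by Lemma 3(a). These brackets span $E_\beta$ and $E'_\beta$. Therefore the rule $\ad(fx)=f\ad(x)f^{-1}$ defines a bijection $E_\beta\to E'_\beta$, and the extended map preserves all brackets.
\eop

\begin{lemma}
The bracket extends to a $V$-graded Lie algebra $\G=\G_0\oplus E$ which is generated by $E$ and has trivial centre. The scalings and all degree-preserving automorphisms of $E$ extend to automorphisms of $\G$.
\end{lemma}

\Proof
Let $\dd=\bigoplus_l\dd_l$ be the external direct sum. It is graded by $V$ and contains $E$. For $x\in E_\beta$ and $A\in\dd_l$ put
$$
\pi(x)A=[\ad x,A]\in\dd_l\ \ \text{ if }\beta\in l,\qquad
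\pi(x)A=-Ax\in E\ \ \text{ if }\beta\notin l .
$$
In particular, $\pi(x)y=[x,y]$ for nonparallel degrees. Let $\mathfrak n$ be the space of elements of $\dd$ of degree zero annihilated by all $\pi(x)$. Let the degrees of $x,y$ span a plane $\Pi$, and let $A\in\dd_l$ be homogeneous. We claim that
$$
R=[\pi(x),\pi(y)]A-\pi([x,y])A\in\mathfrak n .
$$
If $l\not\subset\Pi$, then $R=-[x,Ay]+[y,Ax]+A[x,y]=0$.

If $l\subset\Pi$, consider the restriction map $\res:\bigoplus_{l'\subset\Pi}\dd_{l'}\to\operatorname{End}W_\Pi$. For any $z\in E$ of degree in $\Pi$, Lemma 3(b) gives $\res(\pi(z)A')=[\res z,\res A']$ for all $A'$ in its domain. Lemma 1 gives $\res[x,y]=[\res x,\res y]$. Hence $\res R=0$. By Lemma 3(a), $\res$ is injective in every nonzero degree, so $R=0$ unless its degree is zero. In that case $\pi(z)R=-(\res R)z=0$ for $z\in W_\Pi$. For $z$ of degree in $\Pi$, the element $\pi(z)R$ has nonzero degree and zero restriction, so it vanishes too. The claim is proved.

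Let $\G$ be the graded Lie algebra generated by the operators $\pi(x)$ on $\dd/\mathfrak n$. By Lemma 2(b) it contains a copy of $E$, and by the claim its bracket extends the given one. Let $x\in E_\beta$, $x'\in E_{\beta'}$, where $\beta,\beta'\in l$ and $\beta+\beta'\ne0$. Write $x'$ as a sum of brackets $[y,z]$ with $y,z\in W_l$. The right-hand side of
$$
[x,[y,z]]=[[x,y],z]+[y,[x,z]]
$$
involves only nonparallel pairs, so that $[x,x']\in E$. Further, $[E_\beta,E_{-\beta}]$ preserves $E_\gamma$ for $\gamma\notin l$, and then also for $\gamma\in l$ by Lemma 2(a). Hence $\G=\G_0\oplus E$ with $\G_0=\sum[E_\beta,E_{-\beta}]$.

The centre is graded and lies in $\G_0$ by Lemma 2(b). After we factor it out, $\G_0$ acts faithfully on $E$ and the centre is trivial. The construction involves no choices, which gives the last assertion.
\eop

\begin{lemma}
The algebra $\G$ has a finite-dimensional simple graded ideal $\g$, and is the direct sum of the distinct ideals among the $S_s\g$.
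\end{lemma}

\Proof
Let $x\in E_\beta$, $\beta\in l$. If $\gamma\notin l$ and $[x,E_\gamma]\ne0$, then $\gamma\in l_j$ and $\beta+\gamma\in l_k$ for some $j\ne k$. The pair $j,k$ determines $\gamma$, so there are finitely many such $\gamma$. Writing $x$ as a sum of brackets of elements of $W_l$, we see that $x$ also commutes with $E_\gamma$ for all but finitely many $\gamma\in l$. Finally, $[x,\G_0]\subset E_\beta$. Thus $\ad x$ has finite rank. Since $E$ generates $\G$, this is true for every element of $\G$.

The centralizer of $x$ therefore has finite codimension. Let $y_1,\dots,y_d$ be a basis of a complement. By the Poincar\'e--Birkhoff--Witt theorem, the ideal generated by $x$ is spanned by the elements $(\ad y_1)^{n_1}\cdots(\ad y_d)^{n_d}x$. So it lies in the finite-dimensional space $\F x+\sum[y_p,\G]$.

Hence there is a minimal nonzero graded ideal $\g$, of finite dimension. It meets $E$, since $\G_0$ acts faithfully. By irreducibility, $\sum_sS_s\g$ contains $E$, and so equals $\G$. Distinct minimal graded ideals commute. As the centre is trivial, their sum is direct and $\g=[\g,\g]$. In particular, ideals of $\g$ are ideals of $\G$.

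The grading is the joint eigenspace decomposition of the derivations
\begin{equation}
x\mapsto\beta(t)\,x,\qquad x\in\g_\beta,\quad t\in T. \label{der}
\end{equation}
The radical of $\g$ is stable under derivations, hence graded, hence zero. The simple ideals of $\g$ are graded for the same reason, so $\g$ is simple.
\eop

The group $\{s:S_s\g=\g\}$ acts freely on the finite set of nonzero degrees of $\g$. So it is finite, and is generated by a primitive $m$-th root of unity $\zeta\in\F$. Put $\theta=S_{1/\zeta}|_\g$; this automorphism has order $m$. The derivations (\ref{der}) are inner. They define an injective map $B_0:T\to\g_0$ with $\theta B_0=\zeta B_0$. Let $\m$ and $\ka_i$ be the subspaces attached in sect.~2 to the triple $(\g,\theta,B_0T)$.

Let $\pr:\G\to\g$ be the projection along the other simple ideals. Define
$$
\iota:D_i(u)\to\ka_i,\qquad \iota X=\sum_{0\ne\beta\in l_i}\pr X^\beta ;
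$$
the sum is finite. Let $s$ run through representatives of $\F^*$ modulo the powers of $\zeta$, and fix $0\ne\beta\in l_i$. By Lemma 6, $E_\beta=\bigoplus_sS_s\g_{\beta/s}$, and the components of $X^\beta$ are $S_s\pr X^{\beta/s}$. An element of $\ka_i$ is likewise freely determined by its components in the spaces $\g_{\beta/s}$. So $\iota$ is bijective. If $i,j,k$ are distinct and $l_k\subset l_i+l_j$, then each nonzero vector of $l_k$ is in exactly one way a sum of nonzero vectors of $l_i$ and $l_j$. It follows that
\begin{equation}
\iota\,c(X,Y)=[\iota X,\iota Y],\qquad X\in D_i,\ Y\in D_j,\ i\ne j. \label{iota}
\end{equation}
Note also that $\g\cap W_\Pi$ generates $\g$ for every $\Pi$, by Lemma 2(a).

\begin{lemma}
An operator $A\in\dd_l$ of degree zero coincides on $\g\cap W_l$ with $\ad y$, for a unique $y\in\g_0$. If $A$ is induced by operators on the spaces $D_j$, $l_j\ne l$, then $y\in\m$ and $\iota(AX)=[y,\iota X]$.
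\end{lemma}

\Proof
By Lemmas 4 and 5, the maps $\exp(sA)$ extend to automorphisms of $\G$. They depend smoothly on $s$, since $W_l$ generates $\G$. Differentiating, we extend $A$ to a derivation of $\G$. It preserves each simple ideal, and on $\g$ it equals $\ad y$, with $y$ of degree zero. The element $y$ is unique because $\g\cap W_l$ generates $\g$. In the second case the derivation commutes with the scalings, so that $\theta y=y$. It also commutes with $\pr$, which gives the formula.
\eop

{\bf Remark 4}. Expressing a root vector through roots outside a given plane is a familiar device for root-graded Lie algebras \cite{BM}. A similar generation property of curvature distributions is used in \cite{HL}. In our situation no root system, metric or reflection group is given in advance. They are replaced by the finiteness argument of Lemma 6, a Lie analogue of Dietzmann's lemma on finite conjugacy classes in groups.

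\section{Homogeneity of the eigendistributions}

From now on $\g,\theta,B_0,\iota$ are those constructed at $u_0$. For vector fields $X\in D_i$, $Y\in D_j$, $i\ne j$, put
$$
\nabla_XY=[X,Y]_j .
$$
This is a connection in $D_j$ along $D_i$. Let $Z\in D_k$, with $l_i,l_j,l_k$ independent. Let $l_p\subset l_j+l_k$, $p\ne j,k$. By (\ref{copl}),
$$
[X,[Y,Z]]_p=\nabla_Xc^p(Y,Z),\qquad [[X,Y],Z]_p=c^p(\nabla_XY,Z),
$$
and similarly with $Y$ and $Z$ interchanged. So the Jacobi identity gives
\begin{equation}
\nabla_Xc(Y,Z)=c(\nabla_XY,Z)+c(Y,\nabla_XZ). \label{leib}
\end{equation}
Thus, parallel transport along an integral curve of $X$ satisfies the assumptions of Lemma 4 with $l=l_i$. Its extension commutes with the scalings, by uniqueness. Hence it is an isomorphism of the tangent spaces which preserves all $D_j$ and the tensor $c$. It depends smoothly on the curve, because its $D_i$-part is determined by the other parts through $c$.

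Choose a frame $X_1,\dots,X_n$, with each field lying in one of the $D_i$. Following their flows in succession, we reach every point near $u_0$ in a unique way. Transporting $\iota$ along these paths, we obtain a 1-form $\vartheta$ which maps each $D_i$ isomorphically onto $\ka_i$ and satisfies (\ref{iota}) at every point.

In the rest of this section $X,X',Y,Z$ are vector fields on which $\vartheta$ is constant. By (\ref{leib}) and Lemma 7, there is a unique $\m$-valued 1-form $\psi$ such that
$$
\vartheta(\nabla_XY)=[\psi(X),\vartheta(Y)],\qquad X\in D_i,\ Y\in D_j,\ i\ne j .
$$
Consider the $\ka$-valued form $\omega=\vartheta+\psi$ and its curvature
$$
\kappa(X,Y)=X\omega(Y)-Y\omega(X)-\omega([X,Y])+[\omega(X),\omega(Y)] .
$$

\begin{lemma}
The curvature $\kappa$ vanishes.
\end{lemma}

\Proof
For $i\ne j$ we have $[X,Y]=\nabla_XY-\nabla_YX+c(X,Y)$, so that $\kappa(D_i,D_j)\subset\m$. The integrability of $D_i$ gives $\kappa(D_i,D_i)\subset\m+\ka_i$. We use the Bianchi identity
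$$
\sum_{\rm cyclic}\Big(X\kappa(Y,Z)+[\omega(X),\kappa(Y,Z)]-\kappa([X,Y],Z)\Big)=0 .
$$
We also use the following observation. If $z\in\m+\ka_i$ commutes with $\ka_j$, $j\ne i$, then it commutes with every $\g_\gamma$, $0\ne\gamma\in l_j$. Indeed, $\ka_j$ projects onto $\g_\gamma$, and the degrees $\beta+\gamma$ with $\beta\in l_i$, $\gamma\in l_j$ are all distinct.

Let $X\in D_i$, $Y\in D_j$, $Z\in D_k$ with $l_i,l_j,l_k$ independent. The $\ka_k$-component of the Bianchi identity is $[\vartheta(Z),\kappa(X,Y)]=0$. So $\kappa(X,Y)$ commutes with $\g\cap W_\Pi$, where $\Pi=l_i+l_j$. This subspace generates $\g$, whence $\kappa(D_i,D_j)=0$.

Now let $X,X'\in D_i$ and $Y\in D_j$, $j\ne i$. By what has just been proved, all terms of the Bianchi identity lie in $\m+\ka_i$, except for $[\vartheta(Y),\kappa(X,X')]$. The degrees of this term lie outside $l_i$, so it vanishes. Thus $\kappa(X,X')$ commutes with $\g\cap W_{l_i}$, and is zero.
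\eop

Consequently $\omega=g^{-1}dg$ for a map $g:M\to K$. Since $\omega\equiv\vartheta$ modulo $\m$, the induced map $M\to K/K_0$ is a local diffeomorphism. It takes $D_i$ to the invariant distribution defined by $\ka_i$.

\section{The characteristic velocities}

It remains to find the covectors $a_i(u)$. Let $\cc$ be the set of $h\in\g$ such that $[h,\g_0]=0$, $\theta h=\zeta h$ and $\ad h$ is diagonalizable. Since $B_0T\subset\g_0$, such elements lie in the centre of $\g_0$. So $\cc$ is an abelian subspace containing $B_0T$, with centralizer $\g_0$. Let $\g^\sigma$, $\sigma\in\Sigma$, be the root spaces of $\cc$. They are $\g_0$-invariant, and the roots split into the subsets
$$
\Sigma_i=\{\sigma\in\Sigma:\ \sigma\circ B_0\in l_i\}.
$$
Call $\sigma,\tau,\sigma+\tau$ a {\it triangle} if $\sigma,\tau$ lie in different subsets and $[\g^\sigma,\g^\tau]\ne0$. The corresponding component of $c$ is nonzero everywhere by sect.~4, so the three corresponding covectors $a_i$ are coplanar everywhere.

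Any two roots are joined by a chain of triangles. Indeed, suppose that $\sigma$ and $\tau$ are not joined. If they lie in different subsets, then $[\g^\sigma,\g^\tau]=0$. If both lie in $\Sigma_i$, the same is true, since by Lemma 2(a) the space $\g^\sigma$ is spanned by brackets of root spaces whose roots are joined to $\sigma$ and lie outside $\Sigma_i$. So different classes of roots generate commuting ideals, and there is only one class.

Put
$$
{\cal B}_u=\{B\in\operatorname{Hom}(T,\cc):\ \sigma\circ B\in\langle a_i(u)\rangle\ \text{ for all } i \text{ and all }\sigma\in\Sigma_i\}.
$$

\begin{lemma}
The spaces ${\cal B}_u$ form a line bundle. A nonvanishing section $B$ is injective, has $\sigma\circ B\ne0$ for all $\sigma$, and satisfies
\begin{equation}
XB\in\F B+\cc\otimes a_j,\qquad X\in D_j. \label{dB}
\end{equation}
\end{lemma}

\Proof
Let $B\in{\cal B}_u$, and let $\sigma\circ B=0$ for one root of a triangle. The other two roots then give covectors which agree up to sign and lie on different lines, so they vanish too. Hence $B=0$. This shows that $\dim{\cal B}_u\le1$ and that $\sigma\circ B\ne0$ for $B\ne0$. Such a $B$ is injective, since the $a_i$ span $T^*$.

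Let $u(s)$ be an integral curve of $X\in D_j$. By Lemma 2(a), there are $i,k$ with $c^j(D_i,D_k)\ne0$. The plane $\langle a_i,a_k\rangle$ contains $a_j$, so it is constant along the curve by (\ref{h1}). Applying Lemma 2(a) to $\Pi=l_i+l_k$, we find a second such plane. Therefore the line $\langle a_j\rangle$ is constant along the curve, and we normalize $a_j$ to be constant there. By (\ref{h1}), all the planes $\langle a_i,a_j\rangle$ are then constant as well.

Let $0\ne B\in{\cal B}_{u(0)}$. For $\sigma\in\Sigma_i$, $i\ne j$, there is thus a unique smooth function $y_\sigma(s)$ such that
$$
\sigma\circ B+y_\sigma(s)\,a_j\in\langle a_i(u(s))\rangle .
$$
Clearly $y_{\sigma/\zeta}=y_\sigma/\zeta$. Consider a triangle whose plane at $u_0$ does not contain $l_j$. Its three covectors at $u(s)$ lie in a plane not containing $a_j$, so that $y_{\sigma+\tau}=y_\sigma+y_\tau$. Hence the operator on $W_{l_j}$ equal to $y_\sigma$ on $\g^\sigma$, and to zero on the other simple ideals, belongs to $\dd_{l_j}$. By Lemma 7 it is given by some $y(s)\in\g_0$.

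The spaces $\g^\sigma$, $\sigma\notin\Sigma_j$, generate $\g$. Checking on them, we see that $\ad y$ is diagonalizable, $[y,\g_0]=0$ and $\theta y=\zeta y$. So $y(s)\in\cc$, and
$$
B+y(s)\otimes a_j
$$
is a nonzero element of ${\cal B}_{u(s)}$, smooth in $s$.

Since $B_0\in{\cal B}_{u_0}$, it follows that $\dim{\cal B}_u=1$ everywhere. As ${\cal B}_u$ is defined by linear equations with smooth coefficients, it is a line bundle. The last formula gives (\ref{dB}).
\eop

Choose a section $B$ with $B(u_0)=B_0$. For $\sigma,\sigma'\in\Sigma_i$ we have $\sigma'\circ B=f_{\sigma\sigma'}\,\sigma\circ B$ with a function $f_{\sigma\sigma'}$. Differentiating along $X\in D_j$, $j\ne i$, and using (\ref{dB}), we get $Xf_{\sigma\sigma'}=0$. By Lemma 2(a), these fields and their commutators span $TM$, so $f_{\sigma\sigma'}$ is constant. Put
\begin{equation}
\ab=\{h\in\cc:\ \sigma'(h)=f_{\sigma\sigma'}\,\sigma(h)\ \text{ for all $i$ and all }\sigma,\sigma'\in\Sigma_i\}. \label{a}
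\end{equation}
Then $B(u)T\subset\ab$ for all $u$. The restrictions to $\ab$ of the roots from $\Sigma_i$ lie on one line $\F\alpha_i$. These lines are distinct, since $B_0T\subset\ab$. So the standard hierarchy of $(\g,\theta,\ab)$ has the same $\m$ and $\ka_i$ as in sect.~4, and we can normalize $a_i=\alpha_i\circ B$.

Equation (\ref{dB}) now reads
$$
dB=\rho B+\Omega B,\qquad \Omega(X)=y(X)\otimes\alpha_j\in\operatorname{End}\ab\quad\text{for } X\in D_j .
$$
The scalar form $\rho$ and the $\ab$-valued form $y$ are unique, since $B$ has rank greater than one. The compatibility condition is
$$
(d\rho+\Phi)B=0,\qquad \Phi=d\Omega-\Omega\wedge\Omega .
$$
Let $X\in D_i$, $Y\in D_j$, where $i=j$ is allowed. In the standard hierarchy $[X,Y]_k=0$ unless $\alpha_k\in\langle\alpha_i,\alpha_j\rangle$. Hence
$$
\Phi(X,Y)\in\ab\otimes\langle\alpha_i,\alpha_j\rangle .
$$
Since $\dim T\ge3$, there is a nonzero $t\in T$ with $a_i(t)=a_j(t)=0$. The compatibility condition applied to $t$ gives $d\rho(X,Y)=0$. So $\Phi(X,Y)B=0$. Composition with $B$ is injective on $\langle\alpha_i,\alpha_j\rangle$, and therefore $\Phi=0$.

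Since $\rho$ is closed, we can rescale $B$ so that $\rho=0$, keeping $B(u_0)=B_0$. Since $\Phi=0$, the system
$$
dC=-C\,\Omega,\qquad C(u_0)=1,
$$
has a solution with values in $GL(\ab)$. Its rows are conservation laws of the standard hierarchy, because $XC\in\ab\otimes\alpha_j$ for $X\in D_j$. Finally $d(CB)=0$, so that $B=C^{-1}B_0$. This is (\ref{main}). The converse assertion was explained in sect.~2, and Theorem 1 is proved.

\section{Strictly hyperbolic systems}

Let an irreducible strictly hyperbolic system have a nontrivial commuting flow, and apply Theorem 1. Since $\F=\mathbb R$, we have $m\le2$. The Killing form pairs $\g_\beta$ with $\g_{-\beta}$, and
$$
1=\dim\ka_i=\frac1m\sum_{0\ne\beta\in l_i}\dim\g_\beta .
$$
So $m=2$, each line carries just two degrees $\pm\beta$, and $\dim\g_\beta=1$.

The algebra $\g_0$ thus acts diagonally on the spaces $\g_\beta$, which generate $\g$. It is therefore abelian and $\ad$-diagonalizable. It contains $B_0T$, so it equals its own centralizer. Hence $\g_0=\h$ is a split Cartan subalgebra. It is spanned by the elements $[e_\beta,\theta e_\beta]$, so that $\theta=-1$ on $\h$ and $\m=0$. By (\ref{a}), $\ab=\cc=\h$. In particular $r=\dim\h\ge3$, the manifold $M$ is locally $K$, and the eigenvectors are the fields $k_\beta$.

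\begin{lemma}
The conservation laws of this standard hierarchy are exactly the functions (\ref{phi}).
\end{lemma}

\Proof
Let $L_k$ be the derivative along the left-invariant field $k\in\ka$, and write $L_\beta$ for $L_{k_\beta}$. Let $\q$ be the span of the $p_\beta$, so that $\p=\h\oplus\q$. All roots below are positive. We have
$$
[k_\beta,h]=-\beta(h)p_\beta,\qquad [k_\beta,p_\gamma]\in\q\quad(\beta\ne\gamma),
$$
and $H_\beta=[k_\beta,p_\beta]$ is a nonzero multiple of the coroot of $\beta$. The first formula shows that (\ref{phi}) is a conservation law.

Conversely, let $\varphi$ be a conservation law. Define a function $F$ with values in $\p^*$ as follows. On $\q$ it is determined by
$$
L_\beta\varphi(h)=-\beta(h)F(p_\beta)=F([k_\beta,h]),
$$
and on $\h$ by $F(H_\beta)=L_\beta F(p_\beta)$ for the simple roots $\beta$. Put
$$
\chi(k,p)=L_kF(p)-F([k,p]),\qquad k\in\ka,\ p\in\p .
$$
The relation $[L_k,L_{k'}]=L_{[k,k']}$, applied to $\varphi(h)$, gives $\gamma(h)\chi(k_\beta,p_\gamma)=\beta(h)\chi(k_\gamma,p_\beta)$ for all $h$. Hence $\chi(k_\beta,p_\gamma)=0$ for $\beta\ne\gamma$. The same relation, applied to $F(p)$, gives
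\begin{equation}
\chi([k,k'],p)=L_k\chi(k',p)-L_{k'}\chi(k,p)+\chi(k,[k',p])-\chi(k',[k,p]). \label{cocycle}
\end{equation}

We show by induction on the height that $\chi(k_\delta,p_\delta)=0$. For simple roots this holds by definition. Otherwise $\delta=\beta+\gamma$ with roots of smaller height, and we put $(k,k',p)=(k_\beta,k_\gamma,p_\delta)$ in (\ref{cocycle}). The right-hand side vanishes, and the left-hand side is a nonzero multiple of $\chi(k_\delta,p_\delta)$. So $\chi(\ka,\q)=0$.

Now (\ref{cocycle}) with $(k_\beta,k_\gamma,p_\gamma)$, $\gamma\ne\beta$, gives $\chi(k_\beta,H_\gamma)=0$. These $H_\gamma$ span $\h$, so $\chi=0$. This means that $F(g)(p)=(P,\Ad_gp)$ for a constant $P\in\p$. All derivatives of $\varphi(h)-F(h)$ then vanish, which gives (\ref{phi}).
\eop

Choose a basis of $\h$ which begins with the images under $B_0$ of the directions of $x$ and $t$. Let $\varphi_1,\dots,\varphi_r$ be the rows of $C$. The components $b_1,\dots,b_r$ of $\beta\circ C^{-1}$ are defined by $\beta=\sum b_a\varphi_a$, and (\ref{main}) gives $\lambda^\beta=b_2/b_1$. By Cramer's rule this is (\ref{speeds}). Conversely, a system (\ref{speeds}) has the $r$ independent commuting flows $\mu^\beta=b_a/b_1$, $a=1,\dots,r$.

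There are no others. Indeed, let $\mu$ be a commuting flow. If $\beta,\gamma,\beta+\gamma$ are positive roots, then (\ref{c2}) says that the function $\beta\mapsto b_1(\beta)\mu^\beta$ is additive on this triple. So $\mu(u_0)$ is determined by its $r$ components at the simple roots, and by sect.~1 it determines the flow. Theorem 2 is proved.

{\bf Remark 5}. For $\g=sl(r+1,\mathbb R)$ and compact $K$, Lemma 10 is a smooth local version of Gleason's theorem on frame functions \cite{Gleason}.

\section{Decomposable systems of conservation laws. Hamiltonian systems}

Let $u_t=f(u)_x$ be a strictly hyperbolic system of conservation laws, no longer assumed irreducible. Suppose that its indices are divided into {\it blocks}, so that $c^k_{ij}\equiv0$ whenever $i,j,k$ are distinct and do not all belong to one block. The eigenvectors of any union of blocks then span an integrable distribution. So $M$ is locally a product, with one factor for each block. We identify the factors with the leaves through $u_0$. The system restricts to each of them.

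\begin{theorem}
Restriction to the leaves through $u_0$ is an isomorphism between the space of germs of commuting flows of the system and the direct sum of the corresponding spaces for its blocks.
\end{theorem}

\Proof
Let $\omega^i$ be the coframe dual to the eigenvectors $\xi_i$, which we regard as $\mathbb R^n$-valued functions. For arbitrary functions $\mu^i$ consider the 2-form
$$
\varepsilon=d(w\,du)=d\Big(\sum\mu^i\omega^i\xi_i\Big)=\sum\varepsilon^k\xi_k .
$$
It vanishes for $\mu=\lambda$, since $v\,du=df$. Using this to eliminate the derivatives of the $\xi_i$, we find, for distinct $i,j,k$,
\begin{equation}
\varepsilon^k(\xi_j,\xi_k)=\xi_j\mu^k-a_{kj}(\mu^j-\mu^k),\qquad
\varepsilon^k(\xi_i,\xi_j)=\frac{c^k_{ij}\,\Delta_{ijk}}{\lambda^i-\lambda^j}, \label{eps}
\end{equation}
where $a_{kj}=\xi_j\lambda^k/(\lambda^j-\lambda^k)$. So $\mu$ is a commuting flow if and only if $\varepsilon=0$.

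Take product coordinates centred at $u_0$. For a given $k$, let $y$ be the coordinates of its block, let $z$ be the remaining ones, and let $Z=\sum z^a\partial/\partial z^a$. By (\ref{eps}), the condition $i_Z\varepsilon^k=0$ is the single equation
\begin{equation}
Z\mu^k=\sum_j\omega^j(Z)\,a_{kj}(\mu^j-\mu^k), \label{radial}
\end{equation}
with the sum over $j$ outside the block of $k$. Prescribe commuting flows on the leaves, that is, the values $\mu^k(y,0)$. Integrating (\ref{radial}) along the segments $(y,sz)$, $0\le s\le1$, we get a linear integral system for $\mu$. On a cube of size $\delta$ its operator $\cal K$ satisfies
$$
\|\partial^\nu{\cal K}\mu\|_{C^0}\le{\rm const}\cdot\delta\,\|\partial^\nu\mu\|_{C^0}+{\rm const}_\nu\,\|\mu\|_{C^{|\nu|-1}},
$$
where the first constant does not depend on the multi-index $\nu$, and the last term is absent for $\nu=0$. For small $\delta$ it is therefore a contraction in every $C^p$, in a suitable equivalent norm. So the system has a unique solution, which is smooth. This proves that restriction is injective.

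It remains to show that $\varepsilon=0$ for this solution. Let $\phi_s(y,z)=(y,sz)$. We have $\phi_0^*\varepsilon^k=0$ by the choice of the data, and $i_Z\varepsilon^k=0$. Cartan's formula gives
$$
\varepsilon^k=\int_0^1\phi_s^*(i_Z\,d\varepsilon^k)\,\frac{ds}{s}.
$$
The identity $d\varepsilon=0$ expresses $d\varepsilon^k$ linearly through the forms $\varepsilon^j$, with smooth coefficients. Hence $\sup|\varepsilon|\le{\rm const}\cdot\delta\,\sup|\varepsilon|$, and $\varepsilon=0$ for small $\delta$.
\eop

Now let the system be Hamiltonian: $f^i=\eta^{ij}\partial H/\partial u^j$ with a constant nondegenerate symmetric matrix $\eta$. The eigenvectors are $\eta$-orthogonal, so $\eta(\xi_k,\xi_k)\ne0$. For distinct $i,j,k$, differentiation of $v\xi_j=\lambda^j\xi_j$ gives
$$
d^3H(\xi_i,\xi_j,\xi_k)=c^k_{ij}\,\eta(\xi_k,\xi_k)\,\frac{(\lambda^i-\lambda^k)(\lambda^j-\lambda^k)}{\lambda^i-\lambda^j}.
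$$
Thus the condition $c^k_{ij}\ne0$ is symmetric in $i,j,k$. On a dense open set the graph of sect.~1 is locally constant. There its connected components are blocks, and each of them is either a single Riemann invariant or irreducible. Theorems 2 and 3 give the following description.

\medskip
{\it Near a generic point, the commuting flows of a strictly hyperbolic Hamiltonian system are parametrized by one arbitrary function of one variable for each Riemann invariant, by $r$ constants for each block of the form (\ref{speeds}) with $r\ge3$, and by two constants for each of the remaining blocks.}
\medskip

When all blocks are single indices, this is the result of \cite{Tsarev}.

{\bf Remark 6}. By (\ref{eps}), commuting flows of a system of conservation laws are the same as fluxes with the same eigenvectors. So, outside the list of Theorem 2, an irreducible strictly hyperbolic flux is determined by its rarefaction curves up to $f\mapsto af+bu+{\rm const}$. The associated congruence of lines $y^i=u^iy^0-f^i(u)$ of \cite{Fer2} is then determined up to an affine transformation.

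{\bf Remark 7}. We have not classified reducible systems which do not split into irreducible blocks and Riemann invariants. Matrices $v$ with Jordan blocks and symmetries of higher order are not considered either.

\section{Appendix: submanifolds with flat normal bundle}

Let $M$ be a submanifold of Euclidean space with flat normal bundle. Let $\eta_1,\dots,\eta_N$ be its principal normals, of constant multiplicities, and let $D_i$ be the curvature distributions. In a parallel normal frame, the Codazzi equations state that $X\eta_i$ is proportional to $\eta_j-\eta_i$ for $X\in D_j$, $j\ne i$, and that
$$
(\nabla_XY,Z)(\eta_j-\eta_k)=(\nabla_YX,Z)(\eta_i-\eta_k),\qquad X\in D_i,\ Y\in D_j,\ Z\in D_k,
$$
for $k\ne i,j$. Here $\nabla$ is the Levi-Civita connection. So the $D_i$ are integrable, and the covectors $a_i=(1,\eta_i)$ satisfy (\ref{h1}), (\ref{h2}). If the points $\eta_i$ do not lie on a straight line, then projecting them to a generic plane gives a hierarchy of rank $3$. Theorem 1 and Remark 1 yield

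\begin{theorem}
Suppose that the curvature distributions are irreducible in the sense of sect.~1, and that the principal normals are not collinear. Then $M$ is a Dupin submanifold, that is, each $\eta_i$ is parallel along $D_i$. Its curvature distributions are locally diffeomorphic to the invariant distributions of a standard hierarchy.
\end{theorem}

This should be compared with the homogeneity theorem of \cite{Thorbergsson} for irreducible isoparametric submanifolds of rank at least three. There the principal normals are assumed to be parallel, and the conclusion is extrinsic homogeneity. Here nothing is assumed about their derivatives, and the conclusion concerns the curvature net.

\end{document}
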